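\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate}
\usepackage[margin=1.2in]{geometry}

\newcommand{\fm}{\mathfrak m}
\newcommand{\dd}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\kz}{\operatorname{K}}
\newcommand{\hh}{\operatorname{H}}
\newcommand{\Po}{\operatorname{P}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem*{Proposition}{Proposition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{chunk}[theorem]{}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\title[Realizing DG algebras as Koszul complexes]{Realizing differential graded algebras\\ as Koszul complexes of local rings}
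\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13D02, 13D07, 16E45}
\keywords{Koszul homology, DG algebra, Poincar\'e series, Golod ring}

\begin{document}

\begin{abstract}
Let $k$ be a field of characteristic zero and $B$ a commutative differential graded $k$-algebra with $\hh_0(B)=k$ and finite dimensional homology. We prove that some trivial extension $B\ltimes W$ by a graded vector space is quasi-isomorphic to the Koszul complex of an artinian local ring. Thus, up to trivial extension, every finite dimensional connected graded-commutative algebra is a Koszul homology algebra. When $k$ is algebraically closed, it is realized in this sense by a finite set of points in projective space. As applications, we obtain generalized Golod rings of every level, and a ring with irrational Poincar\'e series whose associated graded ring is Golod and has the same Koszul homology algebra.
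\end{abstract}

\maketitle

\section*{Introduction}

Let $(R,\fm,k)$ be a noetherian local ring, $\kz^R$ its Koszul complex on a minimal set of generators of $\fm$, and $\hh^R$ the homology of $\kz^R$. The multiplication of $\hh^R$ decides whether $R$ is a complete intersection \cite{Ta,As} and whether it is Gorenstein \cite{AvG}. The differential graded (DG) algebra $\kz^R$ decides whether $R$ is Golod \cite{Go}, and together with the embedding dimension it determines the Poincar\'e series $\Po^R_k(z)$ \cite{Av84}. Croll, Dellaca, Gupta, Hoffmeier, Mukundan, Rangel Tracy, \c{S}ega, Sosa and Thompson \cite{C+} derive Koszulness, Golod homomorphisms and rationality of Poincar\'e series from conditions on products of Koszul cycles.

A basic question lies behind all such results: which algebras occur as $\hh^R$, and which DG algebras occur as $\kz^R$? The multiplication has been classified in codepth at most three \cite{AKM,We89} and for some rings of codepth four, such as Gorenstein rings \cite{KM}; see the survey \cite{Di}. In codepth three one has $\hh^R\cong B\ltimes W$, where $B$ comes from an explicit list and $W$ is a graded vector space that multiplies trivially \cite{Av12}. Beyond this range the information comes mostly from examples and special families, such as those of Roos \cite{Ro} and Katth\"an \cite{Ka}.

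We show that, once the codepth is unrestricted, the list of possible $B$ contains everything, even at the level of DG algebras. Write $\simeq$ for a chain of quasi-isomorphisms of DG algebras, and $\gr R$ for the associated graded ring of $R$ with respect to $\fm$.

\begin{MainTheorem}
Let $k$ be a field of characteristic zero, and $B$ a commutative DG $k$-algebra with $\hh_0(B)=k$ and $\dim_k\hh(B)<\infty$. There exist an artinian local $k$-algebra $R$ and a finite dimensional, positively graded vector space $W$ such that
\[
\kz^R\simeq B\ltimes W\qquad\text{and}\qquad \kz^{\gr R}\simeq \hh(B)\ltimes W\,.
\]
\end{MainTheorem}

The space $W$ cannot be omitted, since $\hh^R$ has Euler characteristic zero unless $R$ is regular. In Sections \ref{graded} and \ref{examples} we obtain the following consequences of the theorem and its proof. Here $H$ is an arbitrary finite dimensional graded-commutative algebra with $H_0=k$.
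\begin{enumerate}
\item If $k$ is algebraically closed, some $C=H\ltimes W$ is the Koszul homology algebra of a finite set of points in projective space. The trivial extension of $C$ by a shift of its dual is the Koszul homology algebra of an artinian Gorenstein ring.
\item Every graded Lie algebra of finite type, in degrees at least two and with finite dimensional cohomology, is a free factor of the homotopy Lie algebra $\pi^{\geq2}(R)$ of some artinian ring $R$.
\item There are generalized Golod rings of every level $\ell\ge2$.
\item Some $H\ltimes W$ is the Koszul homology algebra of a ring with irrational Poincar\'e series.
\end{enumerate}
The criteria in \cite{C+} take into account how deep a cycle lies in the $\fm$-adic filtration. Statement (4) gives a reason for this: no property of the algebra $\hh^R$ that is inherited by trivial extensions can force rationality.

In rational homotopy theory, every simply connected commutative DG algebra of finite type is realized by a space \cite{Qu,FHT}. The Main Theorem supplies a counterpart on the ring side of the dictionary of Avramov and Halperin \cite{AH}. The closest earlier general result that we know is numerical. Anick and Gulliksen \cite{AG} proved that the Poincar\'e series of local rings, of loop spaces of finite complexes, and of several other classes of objects coincide up to rational transformations.

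The proof imitates Tate's process of killing cycles \cite{Ta} inside the class of Koszul complexes. To kill a cycle $z$ of $\kz^R$, we adjoin to $R$ the coefficients of a generic solution of the equation $\dd v=z$. For the zero cycle of degree one, this gives the equations of a generic alternating matrix times a generic vector, studied by Huneke and Ulrich \cite{HU}. In Section \ref{adjoin} we show that, in a prescribed range of internal degrees, the effect on the Koszul complex is to adjoin $v$ together with finitely many unwanted variables. Products involving those must be killed in turn, and in Section \ref{realization} we show that this process ends. Everything outside the prescribed range is removed in Section \ref{roots} by factoring out a power of the maximal ideal, an idea that goes back to Levin \cite{Lev}.

The method has limits. It gives no useful bound on $W$ or on the embedding dimension. The rings it produces are defined by equations of high degree, so it does not describe the Koszul homology of Koszul algebras. In characteristic $p$ it needs a nilpotence hypothesis, see Remark \ref{charp}.

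\section{Background}\label{background}

This section fixes terminology and introduces the notion of approximate realization used in the proof. Unless stated otherwise, $k$ is an arbitrary field.

\begin{chunk}\label{dg}
\textit{DG algebras.} All DG algebras are non-negatively graded, strictly graded-commutative $k$-algebras with differential of degree $-1$; see \cite{Av98}. We call $B$ \emph{connected} if $B_0=k$ and $\dd(B_1)=0$, and \emph{finite} if it is connected and $\dim_kB<\infty$. We write $B_+$ for the part of positive degree. The notation $B[X]$ stands for an extension by exterior variables in odd degrees and polynomial variables in even degrees.

If $\hh_0(B)=k$ and $\hh(B)$ is finite dimensional, then $B$ is quasi-isomorphic to a finite DG algebra. Indeed, there is a quasi-isomorphism $C=k[X]\to B$ with finitely many variables in each positive degree and none in degree zero. If $\hh_{>s}(B)=0$, then $C\to C/(C_{>s}+\dd C_{s+1})$ is a quasi-isomorphism.

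For $B$ connected and $W$ a positively graded vector space, the \emph{trivial extension} $B\ltimes W$ is $B\oplus W$ with $\dd W=0$ and $(B_+\oplus W)\cdot W=0$. It is the fiber product $B\times_k(k\ltimes W)$. All spaces $W$ below are finite dimensional, and $W(z)$ denotes the Hilbert series of $W$.
\end{chunk}

Let $\Po^B_k(z)$ be the Hilbert series of $\Tor^B(k,k)$. It is invariant under quasi-isomorphisms.

\begin{lemma}\label{series}
For finite DG algebras $B$ and $C$ one has $1/\Po_k^{B\times_kC}=1/\Po^B_k+1/\Po^C_k-1$. If $R$ has embedding dimension $n$ and $\kz^R\simeq B\ltimes W$, then
\[
\frac{(1+z)^n}{\Po^R_k(z)}=\frac1{\Po^B_k(z)}-zW(z)\,.
\]
In particular, $R$ is Golod if $\kz^R\simeq k\ltimes W$.
\end{lemma}

\begin{proof}
Since $B_+C_+=0$ in $B\times_kC$, the positive part of its bar construction is the direct sum of the alternating tensor products of the positive parts of the bar constructions of $B$ and $C$. This gives the first formula. The second follows from $1/\Po_k^{k\ltimes W}=1-zW(z)$ and the equality $\Po^R_k=(1+z)^n\Po_k^{\kz^R}$, see \cite{Av84}.
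\end{proof}

\begin{chunk}
\textit{Filtrations.} A \emph{filtration} of a DG algebra $C$ is a descending chain of subcomplexes $F^wC$ with $F^0C=C$ and $F^wC\cdot F^{w'}C\subseteq F^{w+w'}C$. It is indexed by the non-negative multiples of a positive rational number, and other indices are rounded up. Filtrations of finite dimensional algebras are required to reach zero. The \emph{weights} of $C$ are the numbers $w$ for which $\gr^wC=F^wC/F^{>w}C$ is not zero. We set $C^{<M}=C/F^MC$. When weights are assigned to the variables $X$ or to a basis of $W$, the algebras $C[X]$ and $C\ltimes W$ are filtered in the evident way.

A filtered morphism $\alpha$ is an \emph{equivalence below $M$} if $\gr^w\alpha$ is a quasi-isomorphism for all $w<M$, and an \emph{equivalence} if this holds for all $w$. An equivalence of finite dimensional algebras is a quasi-isomorphism.
\end{chunk}

\begin{chunk}\label{weighted}
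\textit{Realizable algebras.} A \emph{weighted ring} $(R,\ep)$ consists of an artinian local $k$-algebra with residue field $k$, a minimal set $x_1,\dots,x_n$ of generators of $\fm$, and a rational number $\ep>0$. We write $\kz^R=R\langle T_1,\dots,T_n\rangle$ with $\dd T_j=x_j$, and give all $x_j$ and $T_j$ weight $\ep$. Explicitly,
\[
F^w\kz_i^R=\fm^{\lceil w/\ep\rceil-i}\kz^R_i\,,
\]
where $\fm^a=R$ for $a\le0$. Then $\gr\kz^R=\kz^{\gr R}$, and internal degree $j$ corresponds to weight $j\ep$.

Let $\iota_j=\dd/\dd T_j$. This derivation anticommutes with $\dd$ and lowers weights by $\ep$. For a set $S$ of indices, $T_S$, $x_S$ and $\iota_S$ denote the corresponding products, taken in increasing order.

Let $A$ be a finite filtered DG algebra and $M$ a rational number that exceeds its weights. We say that $A$ is \emph{$M$-realizable} if there are a weighted ring $(R,\ep)$ and an equivalence $A\to(\kz^R)^{<M}$. The property persists when $M$ is decreased, as long as $M$ still exceeds the weights of $A$.
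\end{chunk}

\section{Extracting roots of the variables}\label{roots}

Here we show that an $M$-realizable algebra is a Koszul complex up to trivial extension. The point is to make the weight of the variables very small without changing the Koszul homology.

\begin{lemma}\label{root-lemma}
Let $A$ be $M$-realizable by $(R,\ep)$, and let $M'<M$ be a rational number that exceeds the weights of $A$. For every sufficiently large and divisible integer $N$ there exist a weighted ring $(R',\ep')$ with $\ep'=\ep/N$ and a filtered morphism $\alpha'\colon A\to\kz^{R'}$ with the following properties, where $\mu=M'/\ep'$ is an integer and $\mu\ge2$.
\begin{enumerate}[\quad\rm(1)]
\item $\alpha'$ is an equivalence below $M'$, and $\alpha'(A_+)\subseteq\fm'\kz^{R'}$.
\item $(\fm')^\mu=0$, and $\hh_{i,j}(\kz^{\gr R'})=0$ whenever $j\ge\mu$ and $j-i\ne\mu-1$.
\item If $z\in F^wA$ is a cycle and $S\ne\emptyset$, then $\iota_S\alpha'(z)\in\dd(F^{w-|S|\ep'}\kz^{R'})$.
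\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha\colon A\to(\kz^R)^{<M}$ be an equivalence. Take $N\ge2$ such that $\mu$ is an integer, $\mu\ge2$, and $n\ep'\le M-M'$. Set
\[
\wt R=R\otimes_{k[x_1,\dots,x_n]}k[t_1,\dots,t_n],\qquad x_j=t_j^N,
\]
and give $t_j$ weight $\ep'$. This ring is free over $R$ on the monomials $t^a$ with $0\le a_j<N$, and $\wt\fm^{\,d}=\bigoplus_a\fm^{\lceil(d-|a|)/N\rceil}t^a$. Hence $\gr\wt R=\gr R\otimes_{k[x]}k[t]$.

Denote the exterior variables of $\kz^{\wt R}$ by $T'_j$, and define a filtered morphism $\varphi\colon\kz^R\to\kz^{\wt R}$ by $\varphi(T_j)=t_j^{N-1}T'_j$. The map $\gr\varphi$ is obtained by applying $\gr R\otimes_{k[x]}-$ to a comparison map $\kz^{k[x]}\to\kz^{k[t]}$ between two free resolutions of $k$ over $k[x]$. So $\varphi$ is an equivalence.

Put $R'=\wt R/\wt\fm^{\,\mu}$. As $n\ep'\le M-M'$, we have $F^M\kz^{\wt R}\subseteq\wt\fm^{\,\mu}\kz^{\wt R}\subseteq F^{M'}\kz^{\wt R}$. By the first inclusion, $\varphi$ induces a morphism $(\kz^R)^{<M}\to\kz^{R'}$. Let $\alpha'$ be its composite with $\alpha$. The second inclusion and the inequality $N\ge2$ give (1).

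For (2), the homology vanishes trivially if $j-i\ge\mu$ or $i>n$. If $j-i\le\mu-2$, it equals $\hh_{i,j}(\kz^{\gr\wt R})$. When also $j\ge\mu$ and $i\le n$, the weight $j\ep'$ lies in $[M',M)$. In these weights $\gr\kz^{\wt R}$ has the homology of $\gr A$, which is zero.

For (3), let $z$ have degree $i$; we may assume $|S|\le i\le n$. Lift $\alpha(z)$ to $y\in F^w\kz_i^R$, so that $\dd y\in F^M\kz^R$. Note that $\iota_S\varphi=t_S^{N-1}\varphi\,\iota_S$. Choose $j\in S$ and set $\tau=(t_S^{N-1}/t_j)T'_j$. The element $c=\tau\varphi(\iota_Sy)$ lies in $F^{w-|S|\ep'}\kz^{\wt R}$, and
\[
\dd c=\iota_S\varphi(y)\pm\tau\varphi(\iota_S\dd y)\,.
\]
The last term lies in $F^{M-|S|\ep'}\kz^{\wt R}_{i-|S|}$. Its coefficients thus have weight at least $M-i\ep'\ge M'$, and it vanishes in $\kz^{R'}$.
\end{proof}

\begin{proposition}\label{finish}
If $A$ is $M$-realizable, then there exist a weighted ring $R'$, a positively graded vector space $W'$ with weights, and an equivalence $A\ltimes W'\to\kz^{R'}$.
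\end{proposition}

\begin{proof}
Take $R'$ and $\alpha'$ as in Lemma \ref{root-lemma}, and set $\mathfrak s=(\fm')^{\mu-1}$. The space $\mathfrak s\kz^{R'}_i$ consists of cycles, and it is identified with the component of $\kz_i^{\gr R'}$ of internal degree $\mu-1+i$. For each $i\ge1$ choose a subspace $W'_i\subseteq\mathfrak s\kz_i^{R'}$ that maps isomorphically onto $\hh_{i,\mu-1+i}(\kz^{\gr R'})$.

Both $W'$ and $\alpha'(A_+)$ lie in $\fm'\kz^{R'}$, which annihilates $W'$. Therefore $\alpha'$ and the inclusion of $W'$ define a filtered morphism of DG algebras $A\ltimes W'\to\kz^{R'}$. The associated graded map is a quasi-isomorphism in weights less than $M'$ by (1), and in the other weights by (2).
\end{proof}

\section{Adjoining a variable to a Koszul complex}\label{adjoin}

The goal of this section is Proposition \ref{kill}, which says that a cycle can be killed without leaving the class of realizable algebras. We first describe the construction and prove an acyclicity lemma.

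\begin{chunk}\label{setup}
\textit{Notation.} Let $A$ be $M$-realizable and let $M'<M$ be a rational number that exceeds the weights of $A$. Fix rational numbers $0<\delta<w<M'$ and a cycle $z\in F^wA_q$, where $q\ge0$. (If $q=0$, then $z=0$.) Fix an integer $r\ge2$ with $r(w-\delta)\ge M'$, and assume that $(r-1)!$ is invertible in $k$.

Apply Lemma \ref{root-lemma}, and call the result $(R,\ep)$ and $\alpha\colon A\to\kz^R$. We choose $N$ so that $w/\ep$ is an integer and $(q+3)\ep<\delta$. Let $x_1,\dots,x_n$ be the generators of the maximal ideal of $R$, and write
\[
\zeta=\alpha(z)=\sum_{|S|=q}\zeta_ST_S\,.
\]
We set $\zeta_S=0$ for all other sets $S$.
\end{chunk}

\begin{chunk}\label{construction}
\textit{The generic solution of $\dd v=\zeta$.} Put $d=r(q+1)$ and $m=n+d$. Let $P=R[x_{n+1},\dots,x_m]$, with new variables of weight $\ep$. For each $S\subseteq\{1,\dots,m\}$ with $|S|\le q+1$ we introduce an element $v_S$ of degree $q+1-|S|$ and weight $w-|S|\ep$, as follows. If $|S|\le q$, it is a new variable. If $|S|=q+1$, then $v_S=y_S^e$, where $y_S$ is a new variable of degree $0$ and weight $\ep$, and $e=w/\ep-q-1\geq 2$. Set
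\[
E=P[\,y_S: |S|=q+1\,][\,v_S:|S|\le q\,]\qquad\text{and}\qquad v=\sum_{|S|\le q+1}v_ST_S\in E\langle T_1,\dots,T_m\rangle\,.
\]
There is a unique $P[y]$-linear derivation $\dd$ of $E$ whose extension by $\dd T_j=x_j$ satisfies $\dd v=\zeta$. Comparing coefficients shows that it has the form
\begin{equation}\label{dv}
\dd v_S=\zeta_S+\sum_{j\notin S}\pm x_jv_{S\cup\{j\}}\qquad\text{for }|S|\le q\,.
\end{equation}
Since $\dd^2$ is a derivation that kills $P[y]$ and the $T_j$, we get $\sum\dd^2(v_S)T_S=\dd\zeta=0$. Thus $E$ is a filtered DG algebra.

Let $G$ be the complex of free modules over $k[x]=k[x_1,\dots,x_m]$ with basis $\{v_S:|S|\le q+1\}$ and differential given by the sum in \eqref{dv}. Up to a shift and signs, it is the dual of the truncated Koszul complex $\kz^{k[x]}_{\le q+1}$. It lies in degrees $0,\dots,q+1$. Set $C^{(j)}=\gr P\otimes_{k[x]}\Sym^j(G)$.
\end{chunk}

The argument for the next lemma is the usual one for resolutions of symmetric powers; compare \cite{We79}.

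\begin{lemma}\label{acyclic}
For $j<r$ the complex $C^{(j)}$ has homology only in degree zero, and $\hh_0(C^{(j)})$ is torsion-free over $Q=k[x_{n+1},\dots,x_m]$. In weights less than $M'$, the complex $\gr E$ has homology only in degree zero.
\end{lemma}

\begin{proof}
After inverting any $x_l$, the Koszul complex is contractible, so $G$ is homotopy equivalent to a free module in degree zero. The same is then true of $G^{\otimes j}$. As $j!$ is invertible, $\Sym^j(G)$ is a direct summand of $G^{\otimes j}$.

The ring $\gr P=\gr R\otimes_kQ$ is finite and free over $Q$. So $C^{(j)}$ is a complex of finite free graded $Q$-modules of length at most $j(q+1)<d$, whose homology in positive degrees has finite length. By the acyclicity lemma \cite{PS}, that homology vanishes. It follows that $\hh_0(C^{(j)})$ has positive depth over $Q$. It is also locally free away from the origin, and hence torsion-free.

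Now filter $\gr E$ by the number of factors $v_S$ in a monomial, where $y_S^a$ counts for $\lfloor a/e\rfloor$ factors. The term $\zeta_S$ in \eqref{dv} lowers this number and the other terms preserve it. The $j$th subquotient is therefore a direct sum of copies of $C^{(j)}$. Every $v_S$ has weight greater than $w-\delta$, so only subquotients with $j<r$ contribute in weights less than $M'$.
\end{proof}

\begin{proposition}\label{kill}
In the situation of {\rm\ref{setup}}, there is a finite set $U$ of variables, with positive degrees and with weights in $(w-\delta,w)$, such that
\[
A[\,v,U\mid \dd v=z,\ \dd U=0\,]^{<M'}
\]
is $M'$-realizable. Here $v$ has degree $q+1$ and weight $w$.
\end{proposition}

\begin{proof}
Set $R'=\hh_0(E^{<M'})$. This is an artinian local quotient of $P[y]$. The relations imposed on $P[y]$ have weight at least $2\ep$, so the $x_j$ and $y_S$ minimally generate its maximal ideal. Thus $(R',\ep)$ is a weighted ring, and its filtration is the one induced from $E$.

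By Lemma \ref{acyclic}, the spectral sequence of the filtration on $E^{<M'}$ degenerates, and $E^{<M'}\to R'$ is an equivalence. Form Koszul complexes on the $x_j$ and $y_S$, with exterior variables $T_j$ and $Y_S$. We obtain an equivalence below $M'$:
\begin{equation}\label{one}
E\langle T,Y\rangle\longrightarrow\kz^{R'}.
\end{equation}

We now change variables in the source. For $0<|S|\le q$ we have $\dd(\iota_Sv)=(-1)^{|S|}\iota_S\zeta$. By Lemma \ref{root-lemma}(3), this equals $\dd c_S$ for some $c_S\in F^{w-|S|\ep}\kz^R$; we take $c_S=0$ if $S$ contains an index greater than $n$. Then
\[
u_S=\iota_Sv-c_S=\pm v_S+\sum_{S'\supsetneq S}\pm v_{S'}T_{S'\smallsetminus S}-c_S
\]
is a cycle with the same degree and weight as $v_S$. Let $U$ be the set of these cycles. The substitution $v_\emptyset\mapsto v$, $v_S\mapsto u_S$ is triangular, and both it and its inverse respect the filtration. Hence there is an isomorphism of filtered DG algebras
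\[
E\langle T,Y\rangle\cong\kz^R[\,v,U\mid\dd v=\zeta,\ \dd U=0\,]\otimes_k\kz^{Q[y]}.
\]
The last factor is a graded resolution of $k$, so the inclusion $\kz^R[v,U]\to E\langle T,Y\rangle$ is an equivalence.

Finally, $\alpha$ extends to $A[v,U]\to\kz^R[v,U]$. Filtering by the exponent of $v$ shows that this map is an equivalence below $M'$, because $\alpha$ is one and the new variables have positive weights. Composing with the inclusion and with \eqref{one}, and factoring out $F^{M'}$, gives the required equivalence.
\end{proof}

\section{The realization theorem}\label{realization}

We prove the following filtered version of the Main Theorem.

\begin{theorem}\label{main}
Let $B$ be a finite filtered DG algebra such that the weights of $B_+$ lie in $\{1,\dots,s\}$, where $s\ge1$ and $s!$ is invertible in $k$. There exist an artinian local $k$-algebra $R$ and a positively graded vector space $W$ such that
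\[
\kz^R\simeq B\ltimes W\qquad\text{and}\qquad\kz^{\gr R}\simeq(\gr B)\ltimes W\,.
\]
\end{theorem}

Before proving it, we draw the consequences of three choices of filtration.

\begin{corollary}\label{main-cor}
The Main Theorem holds.
\end{corollary}

\begin{proof}
By \ref{dg} we may assume that $B$ is finite. For $j\ge1$ set $F^jB=Z_j(B)\oplus B_{>j}$. This is a filtration with $F^1B=B_+$, and $\gr^jB$ is the complex $B_{j+1}/Z_{j+1}(B)\to Z_j(B)$. The projections $Z_j(B)\to\hh_j(B)$ define a quasi-isomorphism of DG algebras $\gr B\to\hh(B)$.
\end{proof}

A \emph{positive internal grading} on a connected DG algebra $B$ is a second grading, preserved by $\dd$, in which $B_+$ is positively graded. A graded algebra with zero differential has one, namely its given grading.

\begin{corollary}\label{graded-cor}
If $k$ has characteristic zero and the finite DG algebra $B$ has a positive internal grading, then $\kz^R\simeq B\ltimes W$ for some $W$ and some standard graded artinian $k$-algebra $R$.
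\end{corollary}

\begin{proof}
Filter $B$ by internal degree, so that $\gr B=B$, and take the associated graded ring in Theorem \ref{main}.
\end{proof}

\begin{remark}\label{charp}
Let $k$ have characteristic $p>0$. Filtering by powers of $B_+$, we find that every finite DG algebra with $(B_+)^p=0$ is a Koszul complex up to trivial extension. The exponent cannot be raised. Elements of positive even degree in an exterior algebra over $R$ have $p$th power zero, so $k[b]/(b^{p+1})$ with $|b|=2$ is not a subalgebra of any $\hh^R$.
\end{remark}

\begin{proof}[Proof of Theorem {\rm\ref{main}}]
Set $\theta=(s+\frac12)/(s+1)$. For $1\le j\le s$, say that a number has \emph{type $j$} if it lies in the interval $(j\theta,j]$. These intervals are disjoint. A sum of numbers of types $j_1,\dots,j_a$ has type $j_1+\dots+j_a$ if this is at most $s$, and exceeds $s+\frac12$ otherwise.

A \emph{stage} consists of a rational number $M$ with $s<M\le s+\frac12$, an $M$-realizable algebra $A$, a positively graded space $W$ with weights, and a filtered morphism
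\[
\beta\colon A\to B\ltimes W,
\]
such that every weight of $A_+$ and of $W$ has a type. There is a stage with $A=k$ and $W=0$.

Let $C$ be the mapping cone of $\beta$, with $C_{i+1}=A_i\oplus(B\ltimes W)_{i+1}$ and $\dd(a,b)=(-\dd a,\dd b-\beta a)$. Let $d_j$ be the total dimension of $\hh(\gr C)$ in weights of type $j$. The map $\beta$ is an equivalence if and only if the vector $(d_1,\dots,d_s)$ is zero.

\medskip
\noindent\textit{Claim}: If this vector is not zero, there is a stage for which it is lexicographically smaller.

\medskip
\noindent\textit{Proof of Claim}: Let $q+1$ be the least degree in which $\hh(\gr C)$ is not zero; then $q\ge0$. Choose a nonzero class of this degree, of weight $w$, and let $j$ be the type of $w$. Since $\hh_q(\gr C)=0$, we have $\hh_q(F^{>w}C)=0$. The class therefore lifts to a cycle $(z,b)\in F^wC_{q+1}$. Thus $z\in F^wA_q$ is a cycle and $\beta(z)=\dd b$.

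Choose a rational $M'$ with $s<M'<M$, and apply Proposition \ref{kill} with $\delta=w-j\theta$ and $r=s+1$. This is allowed, because $r(w-\delta)\ge s+\frac12>M'$ and $s!$ is invertible. We obtain an $M'$-realizable algebra $A'=A[v,U]^{<M'}$ in which all the new variables have weights of type $j$. Set $W'=W\oplus kU$, and extend $\beta$ by $v\mapsto b$ and $u\mapsto u$ for $u\in U$. The weights of $B\ltimes W'$ are at most $s$, so the extension factors through a filtered morphism $\beta'\colon A'\to B\ltimes W'$. This is a stage.

Let $C'$ be the cone of $\beta'$. A product of a new variable with a new variable, or with an element of $A_+$, contributes only to weights of type greater than $j$. Hence $\gr C'=\gr C$ in weights of type less than $j$. In weights of type $j$, the complex $\gr C'$ is obtained from $\gr C$ by adding the acyclic summand $kU\to kU$ and one element $v$, whose boundary is the image of $-(z,b)$. The class of $(z,b)$ was not zero, so $d_j$ drops by one while $d_1,\dots,d_{j-1}$ stay the same. This proves the Claim.

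\medskip
The lexicographic order on $\mathbb N^s$ is a well-order, so there is a stage in which $\beta$ is an equivalence. Proposition \ref{finish} now gives a weighted ring $R$ and equivalences
\begin{equation}\label{zigzag}
\kz^R\longleftarrow A\ltimes W''\longrightarrow B\ltimes(W\oplus W'')\,.
\end{equation}
Both these maps and their associated graded maps are quasi-isomorphisms.
\end{proof}

\section{Graded rings: points and Gorenstein algebras}\label{graded}

In this section $k$ is algebraically closed of characteristic zero. We show that the ring in Corollary \ref{graded-cor} can be replaced by a reduced one.

\begin{theorem}\label{points}
Let $B$ be a finite DG algebra with a positive internal grading. There is a finite set of points in a projective space over $k$ whose homogeneous coordinate ring $\Gamma$ satisfies $\kz^\Gamma\simeq B\ltimes W$ for some $W$.
\end{theorem}

The classical doubling construction turns this into a statement about Gorenstein rings. We write $(-)^\vee$ for the graded dual and $\Sigma$ for the shift.

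\begin{corollary}\label{gorenstein}
Let $H$ be a finite dimensional graded-commutative algebra with $H_0=k$. There are a trivial extension $C=H\ltimes W$ and a standard graded artinian Gorenstein algebra, of embedding dimension $n$, whose Koszul homology algebra is the trivial extension of $C$ by the $C$-module $\Sigma^nC^\vee$.
\end{corollary}

\begin{proof}
Take $\Gamma$ as in the theorem for $B=H$, and set $C=\hh^\Gamma$. As $\Gamma$ is reduced of dimension one, a shift of its canonical module is isomorphic to a homogeneous ideal $\mathfrak c$. Let $x$ be a regular linear form. For $\nu\ge2$ the ring $R=\Gamma/x^\nu\mathfrak c$ is artinian and Gorenstein \cite[3.3.18]{BH}, and has the same embedding dimension $n$ as $\Gamma$.

By the long exact sequence in Koszul homology, there is a constant $c$, independent of $\nu$, such that the internal degrees of $\hh^R$ lie in $[0,c]\cup[\nu,\nu+c]$. Take $\nu>2c$. The part of $\hh^R$ in the first interval is the subalgebra $C$, and the part in the second is an ideal $J$ with $J^2=0$. Since $C_n=0$, the nondegenerate pairing $\hh^R\times\hh^R\to\hh^R_n\cong k$ of \cite{AvG} vanishes on $C\times C$ and on $J\times J$. It thus identifies $J$ with $\Sigma^nC^\vee$ as a $C$-module.
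\end{proof}

To prove the theorem we follow one more property through the construction. Let $D=k[x_1,\dots,x_n]/I$, where the variables have positive weights and $I$ is homogeneous. Let $Z\subseteq(k^\times)^n$ be the set of common zeros of the forms in $I$ of weight less than $M$. We call $D$ \emph{$M$-separated} if every form of weight less than $M$ that vanishes on $Z$ belongs to $I$. This property involves only weights less than $M$, and it persists when $M$ is decreased.

\begin{lemma}\label{separated}
The following hold.
\begin{enumerate}[\quad\rm(1)]
\item Replacing variables by powers of new variables preserves $M$-separatedness.
\item In Section {\rm\ref{adjoin}}, if $\gr R$ is $M'$-separated, then $\gr R'$ is $(M'-r\ep)$-separated.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose $x_1=t^N$, and write a form as $f=\sum_{a<N}t^af_a(x)$. If $f$ vanishes at all $N$ points above a point of $Z$, then every $f_a$ vanishes at that point. The assertion follows.

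(2) Let $D$ be the zeroth homology of the subalgebra of $\gr E$ generated over $\gr P$ by all the $v_S$. It is a quotient of $\gr P[\,v_S:|S|=q+1\,]$. In weights less than $M'$, the ring $\gr R'$ is obtained from $D$ by substituting $v_S=y_S^e$, so by (1) it is enough to treat $D$. In these weights, Lemma \ref{acyclic} shows that $D$ has a filtration with subquotients $\hh_0(C^{(j)})$, and hence that multiplication by $x_m$ is injective.

Let $Z$ be the set attached to $\gr R$ and $M'$, and let $a\in Z\times(k^\times)^d$. Evaluating the class of $\zeta$ in $\gr^w\kz^R$ at $a$ gives a cycle $\zeta(a)$ of the Koszul complex $\kz(a;k)$, which is exact. The solutions of
\[
\dd\Big(\sum_{|S|=q+1}b_ST_S\Big)=\zeta(a)
\]
form an affine space, and each gives a point $(a,b)$ that satisfies the relations of $D$ of weight less than $M'$. Since $a_m\ne0$, the $b_S$ with $m\notin S$ are free coordinates on this space. No $b_S$ vanishes identically on it, because $T_S$ occurs in the cycle $\dd T_{S\cup\{l\}}$ for $l\notin S$. So the solutions with all $b_S\neq0$ are dense.

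Let $f\in D$ be a form of weight less than $M'-r\ep$ that vanishes at all these points. It has degree less than $r$ in the $v_S$. Using the relations \eqref{dv} with $|S|=q$ and $m\notin S$, we rewrite $x_m^rf$ as a polynomial $h$ over $\gr R$ in $x_{n+1},\dots,x_m$ and the $v_S$ with $m\notin S$. By the preceding paragraph, the coefficients of $h$ vanish on $Z$. They have weight less than $M'$, so $h=0$. Thus $x_m^rf=0$, and $f=0$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{points}}]
If $\hh(B)=k$, a single point will do. Otherwise, filter $B$ by internal degree and run the proof of Theorem \ref{main}. At each step take $\ep$ so small that $M'-r\ep>s$, and afterwards decrease $M'$ to $M'-r\ep$; this does not change $A'$. By Lemma \ref{separated}, every stage is then realized by a ring whose associated graded ring is $M$-separated.

Apply Proposition \ref{finish} and pass to associated graded objects in \eqref{zigzag}. We get a standard graded ring $R=k[x]/I$ with $R_\mu=0$, and homogeneous quasi-isomorphisms
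\[
A\to B\ltimes W\qquad\text{and}\qquad A\ltimes W''\to\kz^R.
\]
Here $A$ lies in internal degrees less than $\mu$, and $W''$ in internal degrees at least $\mu$. Moreover, there is a set $Z\subseteq(k^\times)^n$ such that a form of degree less than $\mu$ is in $I$ if and only if it vanishes on $Z$.

Choose $X\subseteq Z$ such that evaluation $R_{\mu-1}\to k^X$ is bijective. Let $\Gamma$ be the coordinate ring of $X$, viewed in $\mathbb P^{n-1}$. If a form $f$ of degree $j<\mu$ vanishes on $X$, then $x_1^{\mu-1-j}f\in I$, so $f$ vanishes on $Z$ and lies in $I$. Hence $\Gamma/\Gamma_{\ge\mu}=R$. The form $x_1$ is regular on $\Gamma$, and $\dim\Gamma_j=|X|$ for $j\ge\mu-1$. So $\Gamma/x_1\Gamma$ vanishes in degrees at least $\mu$, and $\hh^\Gamma_{i,j}=0$ for $j-i\ge\mu$.

The map $\hh^\Gamma_{i,j}\to\hh^R_{i,j}$ is bijective when $j-i\le\mu-2$ or $j<\mu$. It is injective when $j-i=\mu-1$, since the two complexes have the same boundaries there. Thus $\hh^\Gamma$ maps isomorphically onto $\hh(A)\oplus W_1$ for some subspace $W_1\subseteq W''$. Form the fiber product
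\[
L=\kz^\Gamma\times_{\kz^R}(A\ltimes W'')\,.
\]
As $\kz^\Gamma\to\kz^R$ is surjective, $L\to\kz^\Gamma$ is a quasi-isomorphism. Any graded projection of $W''$ onto $W_1$ yields a quasi-isomorphism $L\to A\ltimes W_1$. Therefore $\kz^\Gamma\simeq B\ltimes(W\oplus W_1)$.
\end{proof}

\section{Examples}\label{examples}

In this section $k$ has characteristic zero. We produce rings by choosing suitable DG algebras $B$.

\begin{chunk}\label{lie}
\textit{Homotopy Lie algebras.} For a finite DG algebra $B$, the algebra $\Ext_B(k,k)$ is the enveloping algebra of a graded Lie algebra $\pi(B)$, which is invariant under quasi-isomorphisms. One has $\pi(\kz^R)\cong\pi^{\ge2}(R)$, see \cite{Av84}. The cobar construction of $B\ltimes W$ is the coproduct of that of $B$ with the tensor algebra on $(\Sigma W)^\vee$, and homology commutes with such coproducts. So the ring of the Main Theorem satisfies
\begin{equation}\label{free-product}
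\pi^{\ge2}(R)\cong\pi(B)*\mathbb L\big((\Sigma W)^\vee\big),
\end{equation}
where $\mathbb L$ denotes the free graded Lie algebra and $*$ the free product.

We use two standard facts; see \cite[Appendix B]{Qu} or \cite[\S22]{FHT}, where the opposite grading convention is used. Let $\mathfrak g=\mathfrak g^{\ge2}$ be a DG Lie algebra of finite type, with differential of degree $+1$. Its Chevalley--Eilenberg algebra $B=C(\mathfrak g)$ is a connected DG algebra with $\pi(B)\cong\hh(\mathfrak g)$. If $\mathfrak g=\mathbb L(V)$ has decomposable differential, then $\hh_i(B)\cong(V^{i+1})^\vee$ for $i\geq1$.

Taking for $\mathfrak g$ a Lie algebra with zero differential and finite dimensional cohomology, we obtain statement (2) of the introduction from \eqref{free-product}.
\end{chunk}

\begin{chunk}
\textit{Generalized Golod rings.} A local ring $R$ is \emph{generalized Golod of level at most $\ell$} if the Lie algebra $\pi^{>\ell}(R)$ is free. Avramov \cite{Av94} proved that the Poincar\'e series of all finitely generated modules over such a ring are rational, with a common denominator. Golod homomorphic images of complete intersections, which are the source of common denominators in \cite{C+}, have level at most two.

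\begin{Proposition}
For every $\ell\ge2$ there is an artinian generalized Golod ring of level exactly $\ell$.
\end{Proposition}

\begin{proof}
If $\ell$ is even, let $B$ be the exterior algebra on two generators of degree $\ell-1$. Then $L=\pi(B)$ is abelian on two generators of degree $\ell$. If $\ell$ is odd, let $B=k[b]/(b^3)$ with $|b|=\ell-1$. Its minimal model is $k[b,c\mid\dd c=b^3]$, so $L$ is abelian on generators of degrees $\ell$ and $3\ell-1$. In both cases $L^{>\ell}$ is free and $L^{>\ell-1}=L$ is not.

Let $R$ be given by the Main Theorem, and set $\Pi=\pi^{\ge2}(R)$. Subalgebras of free Lie algebras are free, so $\Pi^{>\ell-1}$ is not free. Set $N=U(\Pi/\Pi^{>\ell})$. By \eqref{free-product},
\[
\Tor_2^{U(\Pi^{>\ell})}(k,k)\cong\Tor_2^{U\Pi}(k,N)\cong\Tor_2^{UL}(k,N)\,.
\]
The module $N$ is free over $U(L/L^{>\ell})$, so the last space is a direct sum of copies of $\Tor_2^{U(L^{>\ell})}(k,k)=0$. Hence $\Pi^{>\ell}$ is free.
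\end{proof}
\end{chunk}

\begin{chunk}
\textit{Trivial products and irrational Poincar\'e series.} Katth\"an \cite{Ka} found a ring that is not Golod although its Koszul homology has trivial multiplication. Such rings can be much further from Golod.

\begin{Proposition}
The following hold.
\begin{enumerate}[\quad\rm(1)]
\item There is an artinian local ring $R$ such that $\gr R$ is Golod, the algebras $\hh^R$ and $\hh^{\gr R}$ are isomorphic, and $\Po^R_k(z)$ is irrational.
\item For every finite dimensional graded-commutative algebra $H$ with $H_0=k$, some $H\ltimes W$ is the Koszul homology algebra of an artinian ring with irrational Poincar\'e series.
\end{enumerate}
\end{Proposition}

\begin{proof}
By \cite{An,LR} there is a graded Lie algebra with generators $\xi_1,\dots,\xi_g$ of degree one and quadratic relations $f_1,\dots,f_\rho$ whose enveloping algebra $E$ has irrational Hilbert series. Let $V$ have a basis $a_j,b_j,c_j$, for $1\le j\le g$, in degree $3$. Let $f_i'\in\mathbb L(V)$ be obtained from $f_i$ by substituting $[a_j,[b_j,c_j]]$ for $\xi_j$. Set $L'=\mathbb L(V)/(f'_1,\dots,f'_\rho)$ and $E'=UL'$.

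Present $E'$ by the generators $a_j,b_j,c_j,\xi_j$, a Gr\"obner basis of the relations of $E$, and the relations $[a_j,[b_j,c_j]]-\xi_j$. For a suitable order the latter have leading words $a_jb_jc_j$, which overlap no leading word. Counting normal words gives
\[
1/E'(z)=1/E(z^9)-3gz^3+gz^9,
\]
so $E'(z)$ is irrational.

Let $\mathfrak g=\mathbb L(V\oplus Y)$, where $Y$ has a basis $\eta_1,\dots,\eta_\rho$ in degree $17$ and the differential sends $\eta_i$ to $f'_i$ and $V$ to zero. Let $B$ be a finite DG algebra quasi-isomorphic to $C(\mathfrak g)$. By \ref{lie}, $\hh(B)$ lies in degrees $0$, $2$ and $16$. Its multiplication is therefore trivial.

We compute $\Po^B_k$ by Lemaire's method \cite{Lem}. Grade $\mathfrak g$ also by the number of letters from $Y$, and let $\mathfrak k$ be the kernel of $\mathfrak g\to L'$. The space $\Tor^{U\mathfrak k}(k,k)\cong\Tor^{U\mathfrak g}(E',k)$ is the homology of
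\[
E'\otimes Y\longrightarrow E'\otimes V\longrightarrow E'.
\]
It is thus $k\oplus N$, up to a shift of $N$, where $N$ is the kernel of the first map. The minimal free model of $\mathfrak k$ is generated by $N$, which lies in $Y$-degree one. Its differential lowers the $Y$-degree, and so it is zero. Hence $\hh(U\mathfrak g)\cong T(N)\otimes E'$ as graded vector spaces. Since $zN(z)=E'(z)(1-3gz^3+\rho z^{18})-1$, we get
\[
\frac1{\Po^B_k(z)}=\frac{1+z^{-1}}{E'(z)}-z^{-1}\big(1-3gz^3+\rho z^{18}\big)\,.
\]
Thus $\Po^B_k$ is irrational, and (1) follows from the Main Theorem and Lemma \ref{series}.

For (2), regard $H$ as a DG algebra with zero differential. By Lemma \ref{series}, at least one of $H$ and $H\times_kB$ has irrational Poincar\'e series. The homology of each is a trivial extension of $H$. Apply the Main Theorem to that one, and use Lemma \ref{series} again.
\end{proof}
\end{chunk}

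\end{document}
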